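# A short proof of the Norin–Yepremyan theorems on Turán numbers of extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Norin and Yepremyan, and independently Brandt, Irwin and Jiang, determined the Turán numbers and the extremal hypergraphs for two families of extensions. We give one short, self-contained proof of both theorems. The approximate structure comes from two applications of one elementary inequality, a weighted form of Erdős's degree majorization. A direct colouring argument then gives the exact structure. We also prove the required bound on Lagrangians of enlarged trees. The only outside result used is Maclaurin's inequality.

## 1. Introduction

An *r-graph* is an $r$-uniform hypergraph. We write $v(G)$ and $|G|$ for its numbers of vertices and edges. A pair of vertices is *covered* if it lies in an edge, and $G$ *covers pairs* if all its pairs are covered. The *link* of a vertex $v$ consists of the $(r-1)$-sets that form an edge with $v$. The Turán density of $F$ is $\pi(F)=\lim \operatorname{ex}(n,F)/\binom nr$, taken to be $0$ if $F$ has no edges.

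The *extension* $\operatorname{Ext}(F)$ is obtained from $F$ by adding, for each uncovered pair, an edge consisting of that pair and $r-2$ new vertices.

Fix $m\ge r\ge2$. Given a vertex partition, a set is *transversal* if it meets each class at most once. An $r$-graph is *$m$-partite* if all its edges are transversal for some partition into $m$ classes. Let $K(n)$ be the balanced complete $m$-partite $r$-graph on $n$ vertices. Its edge density tends to
$$\rho=\frac{m(m-1)\cdots(m-r+1)}{m^r}.$$

A tree $T$ on $t$ vertices is an *Erdős–Sós tree* if every $T$-free graph has average degree at most $t-2$. Its *enlargement* $T^{(r)}$ is obtained by adding the same $r-2$ new vertices to every edge.

**Theorem 1** (Norin–Yepremyan [10], Brandt–Irwin–Jiang [1]). *Let $m\ge r\ge 2$, and let $F$ be an $r$-graph on $m+1$ vertices of one of the following kinds.*

**(a)** *$F=T^{(r)}$, where $T$ is an Erdős–Sós tree on $t=m-r+3$ vertices and*
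$$\sum_{i=1}^{r-2}\frac{i}{m-i}\le1. \tag{1}$$

**(b)** *$F$ is obtained by adding isolated vertices to an $r$-graph $F_0$ that covers pairs and satisfies $v(F_0)\le m$ and $\pi(F_0)<\rho$.*

*Then, for all sufficiently large $n$, $K(n)$ is the unique $\operatorname{Ext}(F)$-free $r$-graph on $n$ vertices with the maximum number of edges.*

Condition (1) holds whenever $t\ge\binom{r-1}2+1$. So parts (a) and (b) give both main results of [10], Theorems 1.2 and 1.5, at full strength. The range (1) is the same as in [1, 13]. The Erdős–Sós conjecture has recently been proved by GPT-6 Astra (see [12]), so every tree is an Erdős–Sós tree, but we do not need this.

### Previous proofs

The Turán densities in (a) and (b) are due to Sidorenko [13] and Keevash [5], respectively. For edgeless $F$, Mubayi [8] found the density and Pikhurko [11] the exact result. Liu [6] gave a short proof of the associated stability theorem of Mubayi.

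- Norin and Yepremyan [10] use the local and weighted stability machinery of [9], the hypergraph removal lemma, Erdős's theorem on blow-ups, and Sidorenko's Lagrangian inequality.
- Brandt, Irwin and Jiang [1] avoid the removal lemma. They run an algorithm that alternates symmetrization with vertex deletion, and transfer the final partition back to the original hypergraph. They then prove stability for Sidorenko's inequality and deduce exactness from stability.
- The simplest previous approach we know is that of Liu, Mubayi and Reiher [7], which combines Zykov symmetrization with vertex-extendability. Their theorem on extensions forbids the whole family of weak extensions, so a further step is needed to reach $\operatorname{Ext}(F)$. It assumes a Lagrangian gap for hypergraphs that are not $m$-partite. This gap holds in (b). It fails in (a) for $r\ge3$, as the disjoint union of $K_m^{(r)}$ and the extension of $m+1$ isolated vertices shows. Hou, Liu and Zhao [4] extend the framework and record minimum-degree stability in case (a), taking edge-stability as an input.

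### What is new

Our contribution is the proof. It uses no removal lemma, no supersaturation, no earlier stability theorem and no earlier Lagrangian bound for trees. We never transfer a partition back along a sequence of symmetrizations, and we never restore vertices one at a time.

The main new step is Lemma 3. Füredi [3] observed that, for graphs, the gain in Erdős's degree majorization algorithm [2] bounds the number of edges inside the classes it produces. For $r\ge3$ this argument does not carry over directly, since later gains do not see most of the original edges that meet earlier classes. We use the algorithm only to select the classes and to bound the Lagrangian. We then perform each of its moves *separately, from the original weighting*. This shows in one line that few edges meet a class twice.

For trees, a single inequality (Lemma 5) gives both Sidorenko's bound and the stability we need.

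The other ideas are known. Discarding pairs of small codegree is used in [1, 11], random embeddings in [7, 10], and the final vertex deletion goes back to Simonovits [14]. Induction through the link of a heaviest vertex, and the function $\varphi_r$ in Section 5, come from Sidorenko [13]; see also [10].

## 2. Weightings and a general statement

A *weighting* of an $r$-graph $J$ is a probability distribution $x$ on its vertices. For independent samples $X_1,\dots,X_r$ from $x$, put
$$P(J,x)=\Pr(\{X_1,\dots,X_r\}\in J)=r!\sum_{e\in J}\prod_{v\in e}x_v,$$
$$d_x(v)=\Pr(\{v,X_2,\dots,X_r\}\in J).$$
We write $P(x)$ when $J$ is clear. Then $P(x)=\sum_vx_vd_x(v)$ and $\partial P/\partial x_v=r\,d_x(v)$. Let $\sigma_j(x)$ be the largest total weight of a set of at most $j$ vertices.

Maclaurin's inequality says that every probability vector $(a_1,\dots,a_m)$ satisfies
$$r!\sum_{I\subseteq[m],\ |I|=r}\ \prod_{i\in I}a_i\le\rho, \tag{2}$$
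with equality only if all $a_i=1/m$. By compactness, if the left side tends to $\rho$, then every $a_i$ tends to $1/m$.

We consider the following property of $F$.

> **(L)** For every sequence of weighted $F$-free $r$-graphs $(J,x)$ with $P(J,x)\ge\rho-o(1)$, we have $\sigma_m(x)\to1$.

Property (L) implies that
$$P(J,x)\le\rho\quad\text{for every weighted $F$-free $r$-graph }(J,x). \tag{3}$$
Indeed, if $P(J,x)>\rho$, then (L) applied to a constant sequence shows that $x$ is supported on at most $m$ vertices. This contradicts (2).

**Theorem 2.** *Let $F$ be an $r$-graph on $m+1$ vertices that satisfies* (L) *and has a vertex of degree at most one. Put $H=\operatorname{Ext}(F)$.*

1. *In any sequence of $H$-free $r$-graphs on $n\to\infty$ vertices with minimum degree at least $(\rho-o(1))n^{r-1}/(r-1)!$, all but finitely many members are $m$-partite.*
2. *For large $n$, $K(n)$ is the unique $H$-free $r$-graph on $n$ vertices with the maximum number of edges.*

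We prove Theorem 2 in Sections 3 and 4. Both kinds of $F$ in Theorem 1 have a vertex of degree at most one. Thus Theorem 1 follows once we verify (L), which we do in Section 5.

## 3. The approximate structure

**Lemma 3.** *Let $F$ satisfy* (L). *Let $J$ be an $r$-graph and $\Gamma$ a graph on the same $n\to\infty$ vertices. Suppose that*

- *every edge of $J$ is a clique of $\Gamma$;*
- *every clique of $\Gamma$ induces an $F$-free subgraph of $J$;*
- *$J$ has minimum degree at least $(\rho-o(1))n^{r-1}/(r-1)!$.*

*Then there is a partition into $m$ classes of size $n/m+o(n)$ such that all but $o(n^r)$ transversal $r$-sets are edges of $J$.*

*Proof.* **One move.** Let $x$ be any weighting. Let $A$ be a vertex set, and let $v\in A$ have no $\Gamma$-neighbour in $A$. Obtain $x'$ from $x$ by moving all the weight of $A$ to $v$. Let $\beta_x(A)$ be the probability that $X_1,\dots,X_r$ form an edge with at least two vertices in $A$. We claim that
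$$P(x')-P(x)\ \ge\ \beta_x(A)+r\sum_{u\in A}x_u\bigl(d_x(v)-d_x(u)\bigr). \tag{4}$$

Edges disjoint from $A$ keep their probability. No edge through $v$ contains another vertex of $A$, so after the move the edges meeting $A$ have total probability $r\,x(A)\,d_x(v)$. Before the move, their total probability is at most $r\sum_{u\in A}x_ud_x(u)-\beta_x(A)$, because the first term counts the probability of each edge $e$ exactly $|e\cap A|$ times. This proves (4).

**Selecting the classes.** Start with any weighting $x$ and with $R=V(J)$. While $R$ is nonempty, do the following.

- Choose $v_i\in R$ whose degree $d(v_i)$ under the current weighting is largest.
- Let $A_i$ consist of $v_i$ and its non-neighbours in $\Gamma[R]$.
- Move the weight of $A_i$ to $v_i$, and remove $A_i$ from $R$.

By (4), $P$ never decreases. The sets $A_i$ partition $V(J)$, and the vertices $v_i$ form a clique of $\Gamma$. The final weighting $y$ is supported on this clique, with $y_{v_i}=x(A_i)$. The clique induces an $F$-free $r$-graph, so (3) gives $P(x)\le P(y)\le\rho$. In particular, *every* weighting of $J$ has $P\le\rho$.

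From now on let $x$ be uniform, and put $\delta=\min_vd_x(v)$. Then
$$\rho-o(1)\le\delta\le P(x)\le P(y)\le\rho .$$
By (L), $\sigma_m(y)\to1$. Hence at most $m$ of the sets $A_i$ cover all but $o(n)$ vertices. Take these sets as classes, add empty classes if there are fewer than $m$, and distribute the remaining vertices arbitrarily.

**Repeating one move.** Apply (4) to $A_i$, $v_i$ and the *uniform* weighting $x$. Since $P(x')\le\rho$ and all degrees are at least $\delta$,
$$\beta_x(A_i)\le\rho-P(x)+r\sum_{u\in V(J)}x_u\bigl(d_x(u)-\delta\bigr)=\rho-P(x)+r\bigl(P(x)-\delta\bigr)=o(1).$$
So only $o(n^r)$ edges are not transversal, and $J$ has at least $(\rho-o(1))n^r/r!$ transversal edges. By (2), there are at most $\rho n^r/r!$ transversal $r$-sets altogether. Thus all but $o(n^r)$ of them are edges, and near-equality in (2) gives the class sizes. ∎

## 4. Proof of Theorem 2

### Part 1

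Let $G$ be a member of the sequence, with $n$ large, and let $h=v(H)$. Call a pair *heavy* if it lies in more than $hn^{r-3}$ edges of $G$, and *light* otherwise. Three vertices lie together in at most $n^{r-3}$ edges. So a heavy pair lies in an edge that avoids any $h$ other given vertices. Choosing such edges greedily shows the following.

> **(∗)** $G$ contains no copy of $F$ in which all pairs of vertices are heavy, since such a copy would extend to $H$.

Only $O(n^{r-1})$ edges contain a light pair, and only $O(\sqrt n)$ vertices lie in more than $n^{r-3/2}$ of these edges. Delete these edges and these vertices to obtain $J$. Each remaining vertex loses $O(n^{r-3/2})$ edges. By (∗), Lemma 3 applies to $J$, with $\Gamma$ the graph of heavy pairs on $V(J)$. After distributing the deleted vertices arbitrarily, we have a partition $V_1,\dots,V_m$ of $V(G)$ such that
$$|V_i|=n/m+o(n),\quad\text{and all but $o(n^r)$ transversal $r$-sets belong to $J$.} \tag{5}$$

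Fix $\varepsilon=1/(2|H|m^{r-1})$. Say that a vertex *has colour $i$* if its link in $G$ contains all but at most $\varepsilon n^{r-1}$ of the transversal $(r-1)$-sets disjoint from $V_i$. The next two claims show that choosing one colour for each vertex gives an $m$-partition of $G$.

**Claim 1.** *No edge of $G$ contains two vertices with a common colour.*

Suppose that an edge $e$ contains two vertices $u,v$ of colour $i$. Since $F$ has $m+1>r$ vertices, one of which has degree at most one, it has an uncovered pair $pq$. Let $H'$ be $H$ without the edge through $pq$ and without the $r-2$ new vertices of that edge.

The $r$-graph $H'$ has an $m$-partition with $p$ and $q$ in class $i$. To see this, put the other $m-1$ vertices of $F$ into the other classes, one in each. Then use $m\ge r$ to place the new vertices of each added edge.

Map $p$ to $u$ and $q$ to $v$. For each $j$, map every other vertex of class $j$ independently to a uniformly random vertex of $V_j$. With probability $1-o(1)$, the random images are distinct and avoid $e$. Each edge of $H'$ fails to map to an edge of $G$ with probability at most $\varepsilon m^{r-1}+o(1)$. This follows from the definition of colour if the edge contains $p$ or $q$, and from (5) otherwise. The total failure probability is at most $1/2+o(1)$. So some outcome, together with $e$, is a copy of $H$, a contradiction.

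**Claim 2.** *Every vertex has a colour.*

A vertex of $V_i$ without colour $i$ lies in more than $\varepsilon n^{r-1}$ transversal $r$-sets that are not edges. By (5), there are only $o(n)$ such *exceptional* vertices.

Fix any vertex $v$; the estimates below are uniform in $v$. Let $W$ be the set of vertices that form a heavy pair with $v$. Let $\mathcal S$ be the family of transversal sets in the link of $v$ that are contained in $W$. At most $hn^{r-2}$ sets in the link are not contained in $W$. By Claim 1, every non-transversal set in the link contains an exceptional vertex. Hence
$$|\mathcal S|\ge(\rho-o(1))\frac{n^{r-1}}{(r-1)!}=\binom{m-1}{r-1}\Bigl(\frac nm\Bigr)^{r-1}-o(n^{r-1}).$$
Up to $o(n^{r-1})$, the right side is the number of transversal $(r-1)$-sets disjoint from any given $V_i$. If $|W\cap V_i|\le\varepsilon n/2$ for some $i$, then at most $\varepsilon n^{r-1}/2$ members of $\mathcal S$ meet $V_i$, so $v$ has colour $i$.

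Otherwise, each member of $\mathcal S$ extends in at least $(\varepsilon n/2)^{m-r+1}$ ways to a transversal $m$-set $Q\subseteq W$. This gives $\Omega(n^m)$ different sets $Q$. By (5), only $o(n^m)$ of them contain an $r$-set outside $J$. So one such $Q$ is complete in $J$.

All pairs in $Q\cup\{v\}$ are heavy. Moreover, $G[Q\cup\{v\}]$ contains all $r$-subsets of $Q$ and an edge through $v$. It therefore contains $F$, with $v$ as the vertex of degree at most one. This contradicts (∗), and proves Claim 2 and part 1.

### Part 2

The $r$-graph $K(n)$ is $H$-free, because $H$ has $m+1$ vertices all of whose pairs are covered. For $n\ge m$, it is also the unique largest $m$-partite $r$-graph on $n$ vertices. Indeed, in a complete $m$-partite $r$-graph with at least one edge, moving a vertex to a class that is smaller by at least two increases the number of edges.

Put $\kappa_j=|K(j)|$. The difference $\kappa_j-\kappa_{j-1}$ is the degree of a vertex in a largest class of $K(j)$, so it equals $(\rho+o(1))j^{r-1}/(r-1)!$. By part 1, there is $n_1\ge m$ such that every $H$-free $r$-graph on $j\ge n_1$ vertices with minimum degree at least $\kappa_j-\kappa_{j-1}$ is $m$-partite.

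Let $G$ be $H$-free, with $n>n_1+\binom{n_1}r$ vertices and at least $\kappa_n$ edges. While the current $r$-graph $G'$, on $j$ vertices, has a vertex of degree less than $\kappa_j-\kappa_{j-1}$, delete that vertex. The surplus $|G'|-\kappa_j$ is initially nonnegative, and each deletion increases it by at least one.

The process cannot reach $n_1$ vertices, since the surplus would then exceed $\binom{n_1}r$. So it stops at an $m$-partite $r$-graph, whose surplus is at most zero. Hence no vertex was deleted, $G$ is $m$-partite, and $G\cong K(n)$. ∎

## 5. Verifying (L)

### Case (b)

Let $J$ be $F$-free with more than $m$ vertices. Then $J$ is $F_0$-free. Since $F_0$ covers pairs, every blow-up of $J$ is also $F_0$-free. Replacing each vertex $v$ by $\lfloor x_vn\rfloor$ copies and letting $n\to\infty$ gives $P(J,x)\le\pi(F_0)$.

Thus, for $F$-free $J$, the inequality $P(J,x)>\pi(F_0)$ forces $v(J)\le m$ and hence $\sigma_m(x)=1$. As $\pi(F_0)<\rho$, this proves (L).

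### Case (a)

We first flatten the weighting so that a heaviest vertex has at least average degree.

**Lemma 4.** *For every weighted $r$-graph $(J,x)$ there are a weighting $y$ and a vertex $v$ of largest $y$-weight such that $\sigma_j(y)\le\sigma_j(x)$ for all $j$, and $P(x)\le P(y)\le d_y(v)$.*

*Proof.* Let $y$ maximize $P$ on the compact set of weightings with $\sigma_j(y)\le\sigma_j(x)$ for all $j$. Let $B$ be its set of heaviest vertices, and let $b=|B|$. For small $s>0$, the weighting $y^s=(y-s\mathbf 1_B)/(1-sb)$ satisfies
$$\sigma_j(y^s)=\frac{\sigma_j(y)-s\min(j,b)}{1-sb}\le\sigma_j(y),$$
because $b\,\sigma_j(y)\le\min(j,b)$. By maximality,
$$0\ge\frac{d}{ds}P(y^s)\Big|_{s=0}=r\sum_{v\in B}\bigl(P(y)-d_y(v)\bigr).$$
So some $v\in B$ has $d_y(v)\ge P(y)$. ∎

Fix an Erdős–Sós tree $T$ on $t=k+1\ge3$ vertices. For real $N\ge1$, put
$$\varphi_r(N)=\frac{N(N+1)\cdots(N+r-2)}{(N+r-2)^r}.$$
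Then $\varphi_2(N)=1/N$, and for $r\ge3$,
$$\varphi_r(N)=\Bigl(1-\frac1{N+r-2}\Bigr)^{r-1}\varphi_{r-1}(N). \tag{6}$$
Write $z_+=\max(z,0)$. The next lemma does not assume (1).

**Lemma 5.** *Let $r\ge2$, and let $(J,x)$ be a weighted $T^{(r)}$-free $r$-graph with $P(J,x)>0$. There is a real $N\ge1$ such that $\sigma_1(x)\ge1/(N+r-2)$ and*
$$P(J,x)\le\varphi_r(N)\,\min\Bigl\{N-1,\ \ k-1-\Bigl(\frac1N-\frac{\sigma_{k+r-2}(x)}k\Bigr)_+\Bigr\}. \tag{7}$$

*Proof.* Take $y$ and $v$ from Lemma 4. Both conclusions for $y$ imply those for $x$, so we work with $y$. Put $\gamma=y_v=\sigma_1(y)$. Since $d_y(v)>0$, we have $\gamma<1$. We use induction on $r$.

Let $r=2$, and take $N=1/\gamma$. Then $P(y)\le d_y(v)\le1-\gamma=\varphi_2(N)(N-1)$, which is the first bound in (7).

For the second bound, list the weights as $y_1\ge y_2\ge\cdots$, padding with zeros. For $s\ge0$, let $W_s=\{u:y_u>s\}$. As $T$ is an Erdős–Sós tree,
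$$2|J[W_s]|\le(k-1)|W_s|.$$
If $y_k\le s<y_1$, then $1\le|W_s|\le k-1$, and this improves to
$$2|J[W_s]|\le(k-2)|W_s|\le(k-1)|W_s|-1.$$
Since $\int_0^\infty|W_s|\,ds=1$, we obtain
$$P(y)\le2\gamma\sum_{uw\in J}\min(y_u,y_w)=\gamma\int_0^\infty2|J[W_s]|\,ds\le\gamma\bigl(k-1-(y_1-y_k)\bigr).$$
Finally, $y_1-y_k\ge(1/N-\sigma_k(y)/k)_+$. This proves (7) for $r=2$.

Now let $r\ge3$. The link $J'$ of $v$ is a $T^{(r-1)}$-free $(r-1)$-graph on $V(J)\setminus\{v\}$. Give it the weighting $y'_u=y_u/(1-\gamma)$. Then
$$0<P(J,y)\le d_y(v)=(1-\gamma)^{r-1}P(J',y'). \tag{8}$$
Take $N$ from the induction hypothesis for $(J',y')$. We have
$$\frac{\gamma}{1-\gamma}\ge\sigma_1(y')\ge\frac1{N+r-3},\qquad\text{so}\qquad\gamma\ge\frac1{N+r-2}.$$
Also,
$$\sigma_{k+r-2}(y)=\gamma+(1-\gamma)\sigma_{k+r-3}(y')\ge\sigma_{k+r-3}(y').$$
Substituting these two estimates and the inductive bound into (8), and using (6), gives (7). ∎

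We now deduce (L). Here $m=k+r-2$. Put $M=N+r-2$ and
$$\psi(N)=\varphi_r(N)\min\{N-1,\,k-1\}.$$
For $1\le N\le k$ we have $\psi(N)=\prod_{i=1}^{r-1}(1-i/M)$, which increases strictly to $\psi(k)=\rho$. For $N>k$ we have $M>m$, so (1) gives
$$M\,\frac{d}{dN}\log\psi(N)=-1+\sum_{i=1}^{r-2}\frac{i}{M-i}<0.$$
Thus $\psi$ decreases strictly on $[k,\infty)$.

Consider a sequence of weighted $T^{(r)}$-free $r$-graphs with $P(J,x)\ge\rho-o(1)$, and take $N$ from Lemma 5. Since $P(J,x)\le\psi(N)$, we must have $N\to k$. The second bound in (7) then reads
$$\rho-o(1)\le\rho-\frac{\varphi_r(k)}{k}\bigl(1-\sigma_m(x)\bigr)+o(1).$$
Hence $\sigma_m(x)\to1$. This proves (L) in case (a), and completes the proof of Theorem 1. ∎

## References

1. A. Brandt, D. Irwin and T. Jiang, Stability and Turán numbers of a class of hypergraphs via Lagrangians, *Combin. Probab. Comput.* 26 (2017), 367–405.
2. P. Erdős, On the graph theorem of Turán (in Hungarian), *Mat. Lapok* 21 (1970), 249–251.
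3. Z. Füredi, A proof of the stability of extremal graphs, Simonovits' stability from Szemerédi's regularity, *J. Combin. Theory Ser. B* 115 (2015), 66–71.
4. J. Hou, X. Liu and H. Zhao, A criterion for Andrásfai–Erdős–Sós type theorems and applications, arXiv:2401.17219.
5. P. Keevash, Hypergraph Turán problems, in *Surveys in Combinatorics 2011*, Cambridge University Press, 2011.
6. X. Liu, New short proofs to some stability theorems, *European J. Combin.* 96 (2021), 103350.
7. X. Liu, D. Mubayi and C. Reiher, A unified approach to hypergraph stability, *J. Combin. Theory Ser. B* 158 (2023), 36–62; arXiv:2104.00167.
8. D. Mubayi, A hypergraph extension of Turán's theorem, *J. Combin. Theory Ser. B* 96 (2006), 122–134.
9. S. Norin and L. Yepremyan, Turán number of generalized triangles, *J. Combin. Theory Ser. A* 146 (2017), 312–343.
10. S. Norin and L. Yepremyan, Turán numbers of extensions, *J. Combin. Theory Ser. A* 155 (2018), 476–492; arXiv:1510.04689. Theorem numbers refer to the arXiv version.
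11. O. Pikhurko, Exact computation of the hypergraph Turán function for expanded complete 2-graphs, *J. Combin. Theory Ser. B* 103 (2013), 220–225.
12. O. Riordan and A. Scott, A short proof of the Erdős–Sós Conjecture, arXiv:2609.15893.
13. A. F. Sidorenko, Asymptotic solution for a new class of forbidden $r$-graphs, *Combinatorica* 9 (1989), 207–215.
14. M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in *Theory of Graphs (Tihany, 1966)*, Academic Press, 1968, 279–319.
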